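# Strategic Network Formation with General Externalities and Fixed Effects: Sharp Identification and Inference from a Single Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a complete-information network formation game with sender and receiver fixed effects, in which the payoff from a link may depend on the whole network in any bounded way. One network is observed. We assume that one link-level covariate varies independently across dyads and affects equilibrium selection only through payoffs. Three results follow. First, the sharp identified set is the set that revealed preference would give if every payoff shock were observed, and a confidence set with finite-sample coverage shrinks into it. Second, under a rank condition, this set is a point for local, mean-field and connections-type externalities of any strength. Third, if the externality takes finitely many values, the shocks are logistic and selection depends only on best responses, then exact moment conditions eliminate the fixed effects. They give an asymptotically normal estimator at the parametric rate, in sparse and dense networks. No weak-dependence condition is imposed and no equilibrium is computed.

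## 1 Introduction

Links in economic networks are related to each other for two reasons. Agents differ in ways that the researcher does not see, and the value of a link depends on which other links exist. Only the second is an externality, so policy analysis must tell the two apart. Often this has to be done from one network.

Most of the literature treats one of the two at a time. Models with node fixed effects take dyads to be conditionally independent (Charbonneau, 2017; Graham, 2017; Jochmans, 2018). Strategic models usually omit the fixed effects and deliver bounds (de Paula et al., 2018; Sheng, 2020). Pelican and Graham (2020) allow for both and test for the absence of externalities. Hoshino (2020) estimates a model with both, but confines the interaction to the two members of a dyad and the fixed effects to finitely many values. He lists general externalities as the first open extension and conjectures that they would require partial identification.

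The obstacle is that externalities and equilibrium selection can make all links dependent. Existing limit theory therefore assumes subcritical interactions and decentralized selection (Leung, 2019; Leung and Moon, 2026), or a sparse exchangeable structure (Menzel, 2021). Gao et al. (2026) derive bounds with fixed effects and give a point identification result for logistic shocks. Their primitive conditions for a single network again involve sparsity and subcriticality. Gao and Li (2026) construct finite-sample confidence sets for arbitrary externalities, but exclude fixed effects and do not claim sharpness.

In this paper, we leave the dependence among links unrestricted and condition on the network instead. Suppose that a link-level payoff shifter is independent across dyads, and that selection depends on it only through payoffs. Given the payoffs and the realized network, the shifters are still independent, and each is a noisy signal of the payoffs in its own dyad. A single network thus supplies as many independent observations as it has dyads.

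This has three consequences.

1. For every bounded externality, a parameter is observationally equivalent to the truth exactly when it has the true shifter coefficient and shock correlation, and the observed network has vanishing mean regret under it at the true shocks (Theorem 2.5). A feasible criterion detects this property (Theorem 3.1).
2. For a class that contains the usual externalities, the parameters are point identified at any interaction strength (Theorem 2.7).
3. For finite-valued externalities, including global ones, there is an estimator with a centered normal limit at the parametric rate. The fixed effects need no group structure, and degrees may be bounded (Theorem 4.1).

The results also show where Hoshino's conjecture is right. Point identification can fail with three interacting links if selection is unrestricted (Proposition 2.4). For some externalities it fails even under our restriction (Example 2.6).

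The restriction on selection is that of Kashaev and Salcedo (2021); see also Bajari et al. (2010). They combine it with completeness and tail conditions to identify a game with a fixed number of players from many independent plays. Our population argument follows theirs. The new steps are the passage to one play of a growing game with fixed effects, the characterization by regret, and the parametric-rate inference.

Several tools are borrowed. Modeling covariates given outcomes is familiar from case-control studies (Prentice and Pyke, 1979). Section 4 combines four-cycle differencing (Charbonneau, 2017; Graham, 2017) with functional differencing (Bonhomme, 2012), and its link types resemble the compliance types of Imbens and Angrist (1994). Our covering condition is in the spirit of Chatterjee and Dembo (2016), and our use of dominant links is in the spirit of Leung (2019).

**Organization of the paper:** Section 2 presents the model and the identification results. Section 3 gives the general estimator and confidence set. Section 4 treats the parametric rate, and Section 5 concludes. Proofs are in the Appendix.

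**Notation:** The letters $c$ and $C$ denote positive constants that do not depend on $n$. We write w.p.a.1 for "with probability approaching one", $*$ for convolution, and $[t]_+=\max\{t,0\}$. Probabilities of suprema are outer probabilities where necessary.

## 2 Model Setup and Identification

### 2.1 Network formation with general externalities

There are $n$ agents and a known set $\mathcal D$ of dyads that are able to link. It may contain all dyads or form a graph of bounded degree. Let $\mathcal E$ be the corresponding set of ordered pairs, and let $N=|\mathcal E|=2|\mathcal D|\to\infty$. A network is a vector $g\in\{0,1\}^{\mathcal E}$. Agent $i$'s marginal payoff from the link $e=(i,j)$ is

$$u_e(g)=\beta_0Z_e+s_e(g;\alpha_0)+A_{0,i}+B_{0,j}-\epsilon_e. \tag{2.1}$$

Here $Z_e$ is an observed scalar shifter, $\epsilon_e$ is an unobserved shock, and $A_{0,i}$ and $B_{0,j}$ are sender and receiver effects. The function $s_e$ is known up to the finite-dimensional parameter $\alpha_0$. It contains the externalities and any other covariates, but not $Z$. The other covariates and the fixed effects are treated as nonrandom.

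**Example 2.1 (Reciprocity, transitivity and centrality).** Let all dyads be able to link, and let

$$s_{ij}(g;\alpha)=X_{ij}^\top\alpha_1+\alpha_2\,g_{ji}+\frac{\alpha_3}{n}\sum_k g_{ik}g_{kj}+\alpha_4\,\mathrm{cen}_i(g)\,\mathrm{cen}_j(g),$$

where $\mathrm{cen}_i(g)\in[0,1]$ is any measure of centrality. Hoshino's payoff is the case $\alpha_3=\alpha_4=0$.

**Example 2.2 (Connections model).** Let $\mathcal D$ be the nearest-neighbor graph of a square lattice on a torus. Following Jackson and Wolinsky (1996) and Bala and Goyal (2000), let

$$s_{ij}(g;\alpha)=\alpha_1\sum_k\left[\alpha_2^{\,\mathrm{dist}(i,k;\,g+ij)}-\alpha_2^{\,\mathrm{dist}(i,k;\,g-ij)}\right],$$

where dist is directed distance and $\alpha$ lies in a compact subset of $(0,\infty)\times(0,1)$. Paths of every length matter.

Write $\phi=(\alpha,\mathbf A,\mathbf B)$ and

$$V_e=\beta_0Z_e-\epsilon_e,\qquad \pi_e(g;\phi)=s_e(g;\alpha)+A_i+B_j .$$

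The observed network $G$ is *stable* if $G_e=\mathbf 1\{V_e+\pi_e(G;\phi_0)\ge0\}$ for all $e$. Every pure Nash equilibrium is stable almost surely. Since stable networks need not exist, we also allow approximate stability. Let $\ell(y,t)=\min\{1,[(1-2y)t]_+\}$ be the truncated regret from action $y$ at marginal payoff $t$. The *mean regret* of a candidate $\phi$ is

$$R_n(\phi)=\frac1N\sum_{e\in\mathcal E}\ell\big(G_e,\;V_e+\pi_e(G;\phi)\big).$$

It uses the true $V$, so the researcher cannot compute it.

For a dyad $d=\{i,j\}$ with $i<j$, write $Z_d=(Z_{ij},Z_{ji})$. Define $\epsilon_d,V_d,G_d,\pi_d$ in the same way.

**Assumption 2.1.** (i) The pairs $(Z_d,\epsilon_d)$ are i.i.d. across dyads, and $Z_d$ is independent of $\epsilon_d$. (ii) The unknown law $\mu_0$ of $Z_d$ has support in $[-1,1]^2$, and the support contains a product of two infinite sets. (iii) $\epsilon_d$ has CDF $H(\cdot;\rho_0)$ and density $h(\cdot;\rho_0)$, with $\rho_0\in\mathcal R$. The family $H$ is known. It is either standard bivariate normal, with correlation in a compact set $\mathcal R\subset(-1,1)$, or independent standard logistic, with $\mathcal R=\{0\}$.

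**Assumption 2.2.** $\beta_0\in\mathcal B$ and $\alpha_0\in\mathcal A$, where both sets are compact and $0\notin\mathcal B$. The fixed effects lie in a set $\mathbb C_n\subset[-C,C]^{2n}$. The functions $s_e(g;\alpha)$ are bounded and Lipschitz in $\alpha$, uniformly in $(n,e,g)$.

Let $\eta=(\beta,\rho)$, and let $\bar p$ be a constant that bounds $|\pi_e|$. The constant may be as large as we please.

Assumption 2.1 asks for exogenous variation at the level of the pair, such as a randomized subsidy or an idiosyncratic cost. The variation may have an arbitrarily small range. A function of node attributes alone does not qualify, although such covariates may enter $s_e$.

### 2.2 Equilibrium selection

**Assumption 2.3.** (i) $R_n(\phi_0)\overset p\to0$. (ii) $G$ is independent of $Z$ given $V$.

Part (ii) says that two draws of $(Z,\epsilon)$ that produce the same game produce the same distribution of play. It holds for least, greatest, welfare-maximizing and uniformly drawn equilibria. It also holds for any adjustment process driven by payoffs and independent randomization. The rule is unknown, and it may coordinate the whole network on all $N$ payoffs.

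For a law $\mu$ on $[-1,1]^2$, define

$$f_{\eta,\mu}(v)=\int h(\beta z-v;\rho)\,\mu(dz),\qquad q_{\eta,\mu}(dz\mid v)=\frac{h(\beta z-v;\rho)\,\mu(dz)}{f_{\eta,\mu}(v)} .$$

We write $f_0$ and $q_0$ at the true values, and identify densities with their laws.

**Lemma 2.3.** *Under Assumptions 2.1 and 2.3(ii), conditionally on $(V,G)$, the vectors $Z_d$ are independent with laws $q_0(\cdot\mid V_d)$.*

Indeed, the pairs $(Z_d,V_d)$ are independent, so Bayes' rule gives the claim conditionally on $V$. Further conditioning on $G$ changes nothing.

The restriction on selection cannot be dropped.

**Proposition 2.4.** *Let the shocks be logistic and the shifters independent across links, and set the fixed effects to zero. Partition the links into triples. Let $s_e(g;\alpha)$ be $\alpha$ times the number of other formed links in the triple of $e$. Suppose that $\alpha_0>0$ and that each triple independently draws a stable profile uniformly. Then, for every $\alpha$ in a neighborhood of $\alpha_0$ that does not depend on $n$, some selection among stable networks that depends on $(Z,\epsilon)$ generates the same law of $(Z,G)$.*

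### 2.3 Identification

**Assumption 2.4.** For each $\delta>0$, the set $\mathbb C_n$ can be covered by $e^{o(N)}$ balls of radius $\delta$ in the maximum norm.

This holds for unrestricted bounded fixed effects whenever $N/n\to\infty$, however slowly. At bounded degree, it holds if the effects are constant within $o(n)$ known groups. Section 4 does not use it.

Call a nonrandom sequence $(\eta,\phi_n)$ in the parameter space *observationally equivalent* to the truth if some data-generating process that satisfies Assumptions 2.1–2.3 with these values gives the true law of $(Z,G)$ for every $n$.

**Theorem 2.5 (Sharp identification).** *Under Assumptions 2.1–2.4, $(\eta,\phi_n)$ is observationally equivalent to the truth if and only if*

$$\eta=\eta_0\qquad\text{and}\qquad R_n(\phi_n)\overset p\to0 .$$

Thus $\beta_0$ and $\rho_0$ are always identified. For the other parameters, the data exclude exactly the values that revealed preference would exclude if the shocks were visible. Sharpness here is relative to the model of Assumption 2.3, which tolerates vanishing regret. The set need not be a point.

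**Example 2.6 (Capacity constraint).** Let all dyads be able to link, and let $s_{ij}(g;\alpha)=-\alpha\mathbf 1\{\sum_{k\ne j}g_{ik}\ge\lfloor n/2\rfloor\}$. Take $\alpha_0=2$, $A_{0,i}=1$, $B_{0,j}=0$, and $\mu_0$ symmetric about zero. Let each agent link to the $\lfloor n/2\rfloor$ partners with the largest $V_{ij}$.

By Hoeffding's inequality, w.p.a.1 all formed links have $V_{ij}>-1$ and all others have $V_{ij}<1$. Only the unformed links carry the penalty. The network is then stable for every $\alpha\ge2$, so all such values in $\mathcal A$ are observationally equivalent.

In this example no agent is close to indifference. The next condition forces many agents to be so, in every equilibrium.

**Assumption 2.5.** There is a constant $L$ with the following properties. Each link $e$ has a set $\mathcal N_e\subset\mathcal E\setminus\{e\}$ of at most $L$ links, and no link lies in more than $L$ of these sets. For $l=1,\dots,L$, there are configurations $\sigma^l_e\in\{0,1\}^{\mathcal N_e}$ and functions $w^l_e(g;\alpha)$, bounded and Lipschitz as in Assumption 2.2, such that:

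(i) $s_e(g;\cdot)=w_e^l(g;\cdot)$ whenever $g$ agrees with $\sigma_e^l$ on $\mathcal N_e$;

(ii) for each $\delta>0$, the set of vectors $(w_e^l(g;\alpha))_{e\in\mathcal E}$, as $(g,\alpha)$ varies, can be covered by $e^{o(N)}$ balls of radius $\delta$ in the norm $N^{-1}\|\cdot\|_1$.

In words, once a few links near $e$ are fixed, what remains of the externality has low complexity. Define

$$p_e^l(\phi)=w_e^l(G;\alpha)+A_i+B_j,\qquad \Gamma_n(\phi)=\frac1N\sum_{l}\sum_e\big[p_e^l(\phi)-p_e^l(\phi_0)\big]^2 .$$

The *rank condition* holds if, for each $\varepsilon>0$, there is $c>0$ such that $\inf_{\phi:\,\|\alpha-\alpha_0\|\ge\varepsilon}\Gamma_n(\phi)\ge c$ w.p.a.1. For payoffs linear in $\alpha$, this is the usual absence of collinearity after sender and receiver effects are removed.

**Theorem 2.7 (Point identification).** *Under Assumptions 2.1–2.5, there is $c>0$ such that*

$$R_n(\phi)\ge c\,\Gamma_n(\phi)-o_P(1)\quad\text{uniformly in }\phi .$$

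*If the rank condition also holds, then any possibly random sequence with $R_n(\phi_n)\overset p\to0$ satisfies*

$$\|\alpha_n-\alpha_0\|^2+\frac1N\sum_{(i,j)\in\mathcal E}(A_{n,i}+B_{n,j}-A_{0,i}-B_{0,j})^2\overset p\to0. \tag{2.2}$$

Assumption 2.5 holds for every local externality, that is, whenever $s_e$ depends only on the links in such a set $\mathcal N_e$. It also holds in the first two examples.

In Example 2.1, take $\mathcal N_{ij}=\{(j,i)\}$, and obtain $w^l_{ij}$ by replacing $g_{ji}$ in the reciprocity term by 0 or 1. The centralities can be approximated with $O(n)$ bits. For the transitivity term, averaging over $m$ randomly sampled values of $k$ has expected mean absolute error at most $m^{-1/2}$. Some sample attains this error, and the resulting matrix is described by $2mn=o(N)$ bits.

In Example 2.2, let $i$ have no other outgoing link, and let the network reachable from $j$ be a path of length 0, 1 or 2 that avoids $i$. The three values of $s_{ij}$ do not depend on the rest of $g$. Their successive differences are $\alpha_1\alpha_2^2$ and $\alpha_1\alpha_2^3$. These are free of fixed effects and determine $\alpha$, so the rank condition is automatic.

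## 3 Minimum Distance Estimation

For probability laws on a Euclidean space, let $\|P-P'\|_*$ be the $L^2$ distance between their characteristic functions under the standard normal weight. Let $\mathbb P_{n,\phi}$ be the empirical law of the observable triples $(Z_d,G_d,\pi_d(G;\phi))$.

Let $\mathcal V$ be the set of laws $\nu$ of

$$(v,y,p)\in\mathbb R^2\times\{0,1\}^2\times[-\bar p,\bar p]^2$$

under which $\ell(y_1,v_1+p_1)=\ell(y_2,v_2+p_2)=0$ almost surely. Write $\nu^v$ for the marginal law of $v$. Let $\mathcal K_{\eta,\mu}\nu$ be the law of $(z,y,p)$ when $(v,y,p)\sim\nu$ and $z$ is then drawn from $q_{\eta,\mu}(\cdot\mid v)$. The criterion is

$$Q_n(\eta,\phi)=\inf_{\mu,\ \nu\in\mathcal V}\max\Big\{\|\mathbb P_{n,\phi}-\mathcal K_{\eta,\mu}\nu\|_*,\ \|\nu^v-f_{\eta,\mu}\|_*\Big\},$$

where $\mu$ ranges over all laws on $[-1,1]^2$. It evaluates the externality only at the observed network.

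Let $(\hat\eta_n,\hat\phi_n)$ minimize $Q_n$ up to $o_P(1)$. For $\tau\in(0,1)$, define

$$\mathcal C_n=\Big\{(\eta,\phi):\ Q_n(\eta,\phi)\le\big(1+\sqrt{2\ln(2/\tau)}\big)\sqrt{2/N}\Big\}.$$

**Theorem 3.1.** *Suppose that Assumptions 2.1–2.4 hold.*

*(i) If $G$ is stable almost surely, then $\Pr((\eta_0,\phi_0)\in\mathcal C_n)\ge1-\tau$ for every $n$.*

*(ii) For any possibly random sequence, $Q_n(\eta_n,\phi_n)\overset p\to0$ if and only if $\|\eta_n-\eta_0\|+R_n(\phi_n)\overset p\to0$. The latter convergence holds for $(\hat\eta_n,\hat\phi_n)$, and uniformly over $\mathcal C_n$.*

*(iii) If Assumption 2.5 and the rank condition also hold, then (2.2) holds for $\hat\phi_n$, and uniformly over $\mathcal C_n$.*

The theorem rests on a deconvolution and gives no rate. The next section obtains the parametric rate in a case where the deconvolution is finite-dimensional.

## 4 Estimation at the Parametric Rate

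### 4.1 Finite-valued externalities

Let $S_e(g)\in\{0,\dots,K\}$ be any known function of the links other than $e$, and let

$$s_e(g)=X_e^\top\lambda_0+\alpha_{0,S_e(g)},\qquad 0=\alpha_{0,0}<\alpha_{0,1}<\dots<\alpha_{0,K}.$$

Only the order of the levels is assumed known. Reversing their labels covers substitutes. The parameter of interest is $\theta=(\beta,\lambda,\alpha_1,\dots,\alpha_K)$.

The *type* $T_e$ is the lowest level of $S_e$ at which the marginal payoff of $e$ is nonnegative. Put $T_e=K+1$ if there is none. A network is stable exactly when $G_e=\mathbf 1\{T_e\le S_e(G)\}$ for all $e$.

**Assumption 4.1.** (i) All $Z_e$ and $\epsilon_e$ are independent. The shocks are standard logistic, and the shifters have a common law $\mu$ with infinite support in $[-1,1]$. (ii) The covariates $X_e$ and the fixed effects are uniformly bounded. The vector $\theta_0$ is interior to a compact convex set $\Theta$ on which $\beta>0$. (iii) $G_e=1$ implies $T_e\le S_e(G)$, and $G$ is independent of $Z$ given $T$.

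Under (iii), selection may use which links are wanted in which circumstances, but not how strongly they are wanted. This includes least, greatest and uniformly drawn stable networks, and the outcomes of link-by-link best-response dynamics. It excludes welfare maximization. Nothing is required of unformed links.

### 4.2 Moment conditions

Call a link *free* if $G_e=1$ and $S_e(G)=0$. Such a link must have type 0. A *bridge* for $e=(i,j)$ is a triple of free links

$$b=\big((i,j'),\,(i',j'),\,(i',j)\big).$$

A *pattern of level $k$* consists of a link $e$ with $G_e=1$ and $S_e(G)=k$, called its head, and bridges $b_0,\dots,b_k$ for $e$. All $3k+4$ links must be distinct.

The researcher chooses $M$ link-disjoint patterns. Any rule based on $(G,X)$ may be used, provided that it does not use $Z$.

For a bridge $b$, number the head 0 and the bridge's links 1, 2, 3 in the order above. Put $x_l=e^{-\beta Z_l}$ and $D_b=X_0-X_1+X_2-X_3$. Define

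$$\psi(z)=\left(\frac{z^r-\int t^r\mu(dt)}{\sqrt{r!}}\right)_{r\ge1}\in\ell^2,\qquad \omega_b=\prod_{l=1}^3\psi_1(Z_l),$$

$$\Delta_{b,r}(\theta)=x_1x_3-e^{-\alpha_r-D_b^\top\lambda}\,x_0x_2 ,$$

where $\psi_1$ is the first coordinate of $\psi$, and $\alpha_r$ is read as zero when $r=0$. Let $P_{k+1}(\cdot;\beta)$ be the monic orthogonal polynomial of degree $k+1$ for the law of $e^{-\beta Z}$ with $Z\sim\mu$. The moment of a pattern $p$ is

$$m_p(\theta)=\begin{cases}\Delta_{b_0,0}(\theta)\,\binom{1}{D_{b_0}}\otimes\psi(Z_0)\otimes\psi(Z_1)\otimes\psi(Z_2)\otimes\psi(Z_3)&\text{at level }0,\\[6pt] P_{k+1}(x_0;\beta)\displaystyle\prod_{r=0}^k\omega_{b_r}\Delta_{b_r,r}(\theta)&\text{at level }k\ge1.\end{cases}$$

Place the $K+1$ levels in orthogonal blocks of one Hilbert space, and set

$$\hat m(\theta)=\frac1M\sum_pm_p(\theta),\qquad \hat\theta_n\in\arg\min_{\theta\in\Theta}\|\hat m(\theta)\| .$$

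The norm is computable, because $\langle\psi(z),\psi(z')\rangle$ is the kernel $e^{zz'}$ centered in both arguments.

Let $\hat J$ be the derivative of $\hat m$ at $\hat\theta_n$, with adjoint $\hat J^*$. Define

$$\hat\zeta_p=(\hat J^*\hat J)^{-1}\hat J^*m_p(\hat\theta_n),\qquad \hat\Sigma_n=\frac1M\sum_p\hat\zeta_p\hat\zeta_p^\top .$$

### 4.3 Asymptotic normality

**Assumption 4.2.** $M\overset p\to\infty$, and the following hold w.p.a.1. For each $k=0,\dots,K$, at least $cM$ patterns of level $k$ have a head of type $k$. The sum of $D_{b_0}D_{b_0}^\top$ over patterns of level 0 has smallest eigenvalue at least $cM$.

The first requirement is a relevance condition: some links must owe their existence to the externality. The researcher need not know which ones.

**Theorem 4.1.** *Suppose that Assumptions 4.1 and 4.2 hold.*

*(i) $\mathbb E[m_p(\theta_0)\mid T,G]=0$ for every chosen pattern and every $n$.*

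*(ii) $\|\hat\theta_n-\theta_0\|=O_P(M^{-1/2})$, and*

$$\sqrt M\,\hat\Sigma_n^{-1/2}(\hat\theta_n-\theta_0)\overset d\to N(0,I).$$

*(iii) If $\mu$ is unknown and is replaced by the empirical law of all $N$ shifters, the rate in (ii) still holds. The normal limit still holds if $M/N\overset p\to0$.*

There is no incidental parameter bias. Neither $\hat\Sigma_n$ nor any statistic of the network is required to converge. The next result gives primitive conditions under which $M$ is of order $N$.

**Proposition 4.2.** *Suppose that Assumption 4.1 holds and $G$ is stable. Fix in advance link-disjoint candidate patterns, at least $cN$ of each level, and keep those that are patterns in $G$. Assume the following.*

*(a) The sum of $D_{b_0}D_{b_0}^\top$ over level-0 candidates has smallest eigenvalue at least $cN$.*

*(b) Each candidate is contained in a set of at most $L$ links, some configuration of which makes it a pattern of its level whatever the other links are. No link lies in more than $L$ of these sets.*

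*Then Assumption 4.2 holds, and $M/N$ is bounded away from zero w.p.a.1.*

**Example 4.3 (Indirect reciprocity).** On the square lattice, let $S_{ij}(g)=1$ if a directed path of any length leads from $j$ back to $i$, and let $S_{ij}(g)=0$ otherwise. Each link borders two unit squares, which supply two candidate bridges. Their links, once formed, are free if $j'$ sends no link and $i'$ receives none. The head has level 1 if $(j,i)$ is formed, and level 0 if $i$ receives no link.

So (b) holds. Given (a), the rate is $\sqrt N$ for this global externality at any strength, with unrestricted fixed effects and at most four partners per agent. Condition (b) also holds for the pairwise model $S_{ij}=g_{ji}$ on the complete graph.

## 5 Conclusion

A link-level shifter that affects selection only through payoffs makes it possible to separate externalities from degree heterogeneity in one network. The dependence among links plays no role, because the analysis conditions on them.

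Several limitations remain. We need the shifter and a parametric shock distribution, neither of which Gao and Li (2026) require for their bounds. The estimator of Section 3 has no proven rate, and its criterion is not convex in the fixed effects. The estimator of Section 4 uses disjoint patterns and is not claimed to be efficient. We have not studied the numerical performance of either estimator.

# Appendix

## A Auxiliary Results

Both shock families have the following properties.

**(H1)** The density $h$ is positive and jointly continuous in its argument and $\rho$. The marginal CDF $F$ is strictly increasing and does not depend on $\rho$.

**(H2)** For bounded measurable $\chi$, the function $h*\chi$ is real analytic on $\mathbb R^2$. It vanishes identically only if $\chi=0$ almost everywhere.

Analyticity is standard in the normal case. In the logistic case, it follows from $|F'(x+\mathrm iy)|\le2F'(x)$ for $|y|\le\pi/2$. The second claim is Wiener's theorem: convolution with an integrable function whose Fourier transform has no zeros is injective on $L^\infty$. The logistic transform is $\pi t/\sinh\pi t$.

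**(H3)** If $H(a-(c,c);\rho)\le H(a+(c,c);\rho')$ for some $c$ and all $a\in\mathbb R^2$, then $\rho\le\rho'$.

In the normal case, this follows from $\ln H((-t,-t);\rho)\sim-t^2/(1+\rho)$ as $t\to\infty$.

The distance $\|\cdot\|_*$ metrizes weak convergence. One direction is dominated convergence. For the other, characteristic functions converge almost everywhere along a subsequence, and the proof of Lévy's continuity theorem applies.

The map $x\mapsto e^{\mathrm it^\top x}$ into the weighted $L^2$ space has norm one and is 1-Lipschitz. Let $\mathbb P$ be the empirical law of $N/2$ independent vectors, and let $\bar P$ be the average of their laws. Then $\mathbb E\|\mathbb P-\bar P\|_*^2\le2/N$, and changing one vector changes the distance by at most $4/N$. McDiarmid's inequality gives

$$\Pr\Big(\|\mathbb P-\bar P\|_*>\sqrt{2/N}+t\Big)\le e^{-Nt^2/4}. \tag{A.1}$$

Let $\nu_{n,\phi}$ be the empirical law of $(V_d,G_d,\pi_d(G;\phi))$. Its first marginal $\nu_n^v$ does not depend on $\phi$. Write $\mathcal K_0=\mathcal K_{\eta_0,\mu_0}$, and define

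$$\delta_n=\sup_\phi\|\mathbb P_{n,\phi}-\mathcal K_0\nu_{n,\phi}\|_*+\|\nu_n^v-f_0\|_*+R_n(\phi_0),$$

$$\mathcal L_n(\eta,\phi)=\|\eta-\eta_0\|+R_n(\phi).$$

**Lemma A.1.** *Under Assumptions 2.1–2.4, $\delta_n\overset p\to0$.*

*Proof.* Fix $\phi$ and condition on $(V,G)$. By Lemma 2.3, the triples that define $\mathbb P_{n,\phi}$ are independent, and their average law is $\mathcal K_0\nu_{n,\phi}$. Hence (A.1) applies.

The distance between these two laws is Lipschitz in $\phi$ for the maximum norm, with a constant free of $n$. A union bound over a net of $e^{o(N)}$ points shows that the first term of $\delta_n$ is $o_P(1)$. The second term is $o_P(1)$ by (A.1), and the third by assumption. ∎

**Lemma A.2.** *Under Assumptions 2.1 and 2.2, for every $\varepsilon>0$ there is $\delta>0$, free of $n$, such that on the event $\{\delta_n\le\delta\}$, for all $(\eta,\phi)$,*

$$Q_n\le\delta\ \Rightarrow\ \mathcal L_n\le\varepsilon,\qquad\qquad \mathcal L_n\le\delta\ \Rightarrow\ Q_n\le\varepsilon .$$

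*Proof.* Suppose not. Then there is a sequence of realizations and candidates, which we index by $n$, along which $\delta_n\to0$, one of $Q_n(\eta_n,\phi_n)$ and $\mathcal L_n(\eta_n,\phi_n)$ tends to zero, and the other exceeds $\varepsilon$. We pass to subsequences freely.

*Step 1: limits.* The maps $(\eta,\mu)\mapsto f_{\eta,\mu}$ and $(\eta,\mu,\nu)\mapsto\mathcal K_{\eta,\mu}\nu$ are weakly continuous. The first claim follows from Scheffé's lemma. For the second, (H1) shows that the integral of a bounded continuous function of $(z,y,p)$ against $q_{\eta,\mu}(dz\mid v)$ is bounded and jointly continuous in $(\eta,\mu,v,y,p)$.

Since $\nu_n^v\to f_0$, the laws $\nu_{n,\phi_n}$ are tight. Let $\nu^0$ be their limit. Its $v$-marginal is $f_0$, and

$$\mathbb P_{n,\phi_n}\to\mathcal K_0\nu^0,\qquad R_n(\phi_n)\to\frac12\sum_{l=1}^2\int\ell(y_l,v_l+p_l)\,d\nu^0. \tag{A.2}$$

For $|p|\le\bar p$, we have $\ell(y,v+p)\ge\min\{1,[(1-2y)v-\bar p]_+\}$. Since $R_n(\phi_0)\to0$, it follows that $\nu^0$-almost surely

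$$y_l=1\ \text{ if }v_l>\bar p,\qquad y_l=0\ \text{ if }v_l<-\bar p. \tag{A.3}$$

Every law in $\mathcal V$ also satisfies (A.3).

*Step 2: the case $\mathcal L_n\to0$.* By (A.2), $\nu^0\in\mathcal V$. Using $(\mu_0,\nu^0)$ in the definition of $Q_n$ gives $Q_n\to0$, a contradiction.

*Step 3: the case $Q_n\to0$.* Take near-minimizers $(\mu_n,\nu_n)$. By compactness, $(\eta_n,\mu_n)\to(\eta,\mu)$. The $v$-marginal of $\nu_n$ then tends to $f_{\eta,\mu}$. So $\nu_n$ is tight, and its limit $\nu$ lies in $\mathcal V$ and has $v$-marginal $f_{\eta,\mu}$. By (A.2), $\mathcal K_{\eta,\mu}\nu=\mathcal K_0\nu^0$.

For a Borel set $E$ of values of $(y,p)$, put $\chi_E(v)=\nu(E\mid v)$ and $\chi_E^0(v)=\nu^0(E\mid v)$. The marginal density of $v$ cancels the denominator of $q$, so

$$(\mathcal K_{\eta,\mu}\nu)(dz\times E)=\big(h(\cdot;\rho)*\chi_E\big)(\beta z)\,\mu(dz).$$

The same formula holds for $\nu^0$ at the true values. Taking $E$ to be the whole space gives $\mu=\mu_0$. Therefore

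$$\big(h(\cdot;\rho)*\chi_E\big)(\beta z)=\big(h(\cdot;\rho_0)*\chi^0_E\big)(\beta_0z) \tag{A.4}$$

on the support of $\mu_0$. This support contains a product of two sets with accumulation points. By (H2), applied one coordinate at a time, (A.4) holds on all of $\mathbb R^2$.

Take $E=\{y_1=1\}$. By (A.3), the left side of (A.4) lies between $F(\beta z_1-\bar p)$ and $F(\beta z_1+\bar p)$. The right side obeys the same bounds with $\beta_0$. Hence $|(\beta-\beta_0)z_1|\le2\bar p$ for all real $z_1$, and so $\beta=\beta_0$.

Next take $E=\{y=(1,1)\}$ and $a=\beta_0z$, which ranges over $\mathbb R^2$. The left side lies between $H(a-(\bar p,\bar p);\rho)$ and $H(a+(\bar p,\bar p);\rho)$. The right side obeys the same bounds with $\rho_0$. Applying (H3) in both directions gives $\rho=\rho_0$.

Now (H2) gives $\chi_E=\chi_E^0$ almost everywhere, for every $E$. The two $v$-marginals also agree, so $\nu^0=\nu\in\mathcal V$. By (A.2), $\mathcal L_n\to0$, a contradiction. ∎

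## B Proofs for Sections 2 and 3

**Proof of Proposition 2.4.** Triples are independent, so consider one. Give each link the type 0, 1, 2 or 3, as in Section 4. Every profile of types has positive probability given the shifters $z\in[-1,1]^3$.

- Under types $(1,1,3)$, both $000$ and $110$ are stable.
- Under types $(1,1,1)$, both $000$ and $111$ are stable.
- Under types $(0,2,2)$, both $111$ and $100$ are stable.

These pairs and their permutations connect all eight profiles. Hence, for every nonempty proper set $\mathcal Y$ of profiles, the stable set meets both $\mathcal Y$ and its complement with positive probability. Let $P_0(\cdot\mid z)$ be the true law of the profile. Since selection is uniform,

$$P_0(\mathcal Y\mid z)<\Pr\nolimits_{\alpha}(\text{some stable profile lies in }\mathcal Y\mid z)$$

at $\alpha=\alpha_0$. By continuity and compactness, this holds for all $z$ and $\mathcal Y$ when $\alpha$ is near $\alpha_0$. A stable profile always exists, by monotonicity.

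A law on a finite set is the law of a randomized selection from a nonempty random subset if and only if it satisfies the weak form of these inequalities (Artstein, 1983). The selection probabilities solve a finite linear system, so they can be chosen measurably in $z$. ∎

**Proof of Theorem 2.5.** Suppose that $\eta=\eta_0$ and $R_n(\phi_n)\overset p\to0$. The true joint law of $(Z,\epsilon,G)$ then satisfies Assumptions 2.1–2.3 with $\phi_n$ in place of $\phi_0$. So the candidate is observationally equivalent.

Conversely, suppose that $(\eta,\phi_n)$ is observationally equivalent. Lemmas A.1 and A.2, applied to its data-generating process, give $Q_n(\eta,\phi_n)\overset p\to0$ under that process. Since $Q_n$ is a function of $(Z,G)$, the same holds under the true process. The two lemmas, now applied to the true process, give $\mathcal L_n(\eta,\phi_n)\overset p\to0$. ∎

**Proof of Theorem 2.7.** Fix $l$, and enlarge $\bar p$ in this proof so that it also bounds $|p_e^l|$. Let $I_e$ be the indicator of the event that

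$$\big(2\sigma_e^l(e')-1\big)V_{e'}>\bar p+1\quad\text{for all }e'\in\mathcal N_e .$$

On this event, the actions in $\sigma_e^l$ are dominant. Define

$$\kappa(v,p,p')=\min_{y\in\{0,1\}}\big[\ell(y,v+p)+\ell(y,v+p')\big]\in[0,2].$$

It is 1-Lipschitz in each of $p$ and $p'$. If $v$ lies in the middle third of the interval between $-p$ and $-p'$, then $\kappa\ge\min\{1,|p-p'|/3\}$.

Dyads are independent, $f_0$ is bounded below on compact sets, $|\mathcal N_e|\le L$, and $e\notin\mathcal N_e$. Hence

$$\mathbb E[I_e\,\kappa(V_e,p,p')]\ge c\,(p-p')^2\qquad\text{for }|p|,|p'|\le\bar p .$$

For nonrandom $\mathbf p,\mathbf p'\in[-\bar p,\bar p]^{\mathcal E}$, let $W(\mathbf p,\mathbf p')=N^{-1}\sum_eI_e\kappa(V_e,p_e,p'_e)$. Changing one $V_d$ affects at most $2(L+1)$ terms. By McDiarmid's inequality, outside an event of probability $e^{-ct^2N}$,

$$W(\mathbf p,\mathbf p')\ge \frac cN\sum_e(p_e-p_e')^2-t .$$

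Both sides are Lipschitz for $N^{-1}\|\cdot\|_1$. By Assumptions 2.4 and 2.5(ii), the possible vectors $(p^l_e(\phi))_e$, over all networks and parameters, have nonrandom nets of size $e^{o(N)}$. A union bound over pairs of net points shows that the inequality holds at $\mathbf p=p^l(\phi_0)$ and $\mathbf p'=p^l(\phi)$, uniformly in $\phi$, with $t$ replaced by $o_P(1)$.

We now bound $W$ from above at these vectors. If $G$ agrees with $\sigma_e^l$, the term for $e$ is at most the sum of the regrets of $e$ under $\phi_0$ and $\phi$. If $I_e=1$ and $G$ disagrees with $\sigma^l_e$, some link in $\mathcal N_e$ has regret one under $\phi_0$. This can happen for at most $LNR_n(\phi_0)$ links $e$. Thus

$$W\le R_n(\phi)+(1+2L)R_n(\phi_0).$$

Summing over $l$ proves the first claim.

If $R_n(\phi_n)\overset p\to0$, then $\Gamma_n(\phi_n)\overset p\to0$, and the rank condition gives $\alpha_n\overset p\to\alpha_0$. The second term of (2.2) is at most $2\Gamma_n(\phi_n)+C\|\alpha_n-\alpha_0\|^2$. ∎

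**Proof of Theorem 3.1.** (i) Stability gives $\nu_{n,\phi_0}\in\mathcal V$. Use $(\mu_0,\nu_{n,\phi_0})$ in the definition of $Q_n(\eta_0,\phi_0)$. Apply (A.1) with $t=\sqrt{4\ln(2/\tau)/N}$ to each of the two distances, conditionally on $(V,G)$ for the first. Each exceeds the critical value with probability at most $\tau/2$.

(ii) The equivalence follows from Lemmas A.1 and A.2. These also give $Q_n(\eta_0,\phi_0)\overset p\to0$, so $Q_n(\hat\eta_n,\hat\phi_n)\overset p\to0$. Uniformity over $\mathcal C_n$ holds because Lemma A.2 is uniform in the candidate and the critical value tends to zero.

(iii) Combine (ii) with the uniform inequality of Theorem 2.7. ∎

## C Proofs for Section 4

Write $\bar{\mathbb E}$ for expectation given $(T,G)$, and let $\bar m(\theta)=\bar{\mathbb E}\,\hat m(\theta)$. Put

$$a_e=e^{-X_e^\top\lambda_0-A_{0,i}-B_{0,j}},\qquad \gamma_k=e^{-\alpha_{0,k}},\qquad \xi_a(z)=\frac1{1+ae^{-\beta_0z}} .$$

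The numbers $a_e$ lie in a compact subset of $(0,\infty)$, and $\Pr(T_e\le k\mid Z_e=z)=\xi_{a_e\gamma_k}(z)$. As in Lemma 2.3, the shifters are independent given $(T,G)$. A link of type $t\le K$ has conditional density

$$\frac{\xi_{a_e\gamma_t}(z)-\xi_{a_e\gamma_{t-1}}(z)}{\Pr(T_e=t)} \tag{C.1}$$

with respect to $\mu$, where the second term is absent if $t=0$. For a head and one of its bridges, the fixed effects cancel:

$$a_0a_2=e^{-D_b^\top\lambda_0}a_1a_3. \tag{C.2}$$

**Lemma C.1.** *(a) For a pattern of level 0 with bridge $b$, and with $\beta=\beta_0$,*

$$\bar{\mathbb E}\,m_p=\frac{1-e^{-D_b^\top(\lambda-\lambda_0)}}{a_1a_3}\binom1{D_b}\otimes\bigotimes_{l=0}^3\bar{\mathbb E}\,\psi(Z_l),$$

*and $\bar{\mathbb E}\,\psi_1(Z_l)\ge c$.*

*(b) For a pattern of level $k\ge1$ with head $e$, and with all parameters other than $\alpha_k$ at their true values,*

$$\bar{\mathbb E}\,m_p=(e^{-\alpha_k}-\gamma_k)\,\mathbf 1\{T_e=k\}\,\varkappa_p,$$

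*where $\varkappa_p\ge c$ does not depend on $\alpha_k$.*

*Proof.* Write $x=e^{-\beta_0Z}$. A free link has density proportional to $1/(1+ax)$. Since $\psi$ has mean zero under $\mu$,

$$\bar{\mathbb E}[\psi(Z)\,x]=-\bar{\mathbb E}\,\psi(Z)/a. \tag{C.3}$$

This density is strictly increasing in $z$, so $\bar{\mathbb E}\,\psi_1(Z)>0$. The bound is uniform because $a$ lies in a compact set. Part (a) follows from (C.2), (C.3) and independence.

For (b), the same two identities give

$$\bar{\mathbb E}[\omega_b\Delta_{b,r}\mid Z_0]=\bar\omega_b\,(1+a_0e^{-\alpha_r}x_0),\qquad \bar\omega_b=\frac{\bar{\mathbb E}\,\omega_b}{a_1a_3}\ge c .$$

Write $P=P_{k+1}(\cdot;\beta_0)$ and $\tilde P(x)=x\prod_{r<k}(1+a_0\gamma_rx)$. Since the bridges are disjoint,

$$\bar{\mathbb E}\,m_p=\prod_{r=0}^k\bar\omega_{b_r}\cdot\Big\{\bar{\mathbb E}\Big[P(x_0)\prod_{r=0}^k(1+a_0\gamma_rx_0)\Big]+a_0(e^{-\alpha_k}-\gamma_k)\,\bar{\mathbb E}\big[P(x_0)\tilde P(x_0)\big]\Big\}.$$

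The head has type $t\le k$. The density (C.1) times $\prod_{r\le k}(1+a_0\gamma_rx)$ is a polynomial in $x$ of degree at most $k$. It is orthogonal to $P$, so the first expectation vanishes.

Likewise, $\tilde P\,\xi_{a_0\gamma_r}$ is a polynomial of degree $k$ for $r<k$. So the second expectation vanishes if $t<k$. If $t=k$, it equals $\int P\tilde P\,\xi_{a_0\gamma_k}\,d\mu/\Pr(T_e=k)$.

Let $x_*=-1/(a_0\gamma_k)$. The polynomial $\tilde P-[\tilde P(x_*)/P(x_*)]P$ has degree at most $k+1$ and is divisible by $1+a_0\gamma_kx$. By orthogonality,

$$\int P\tilde P\,\xi_{a_0\gamma_k}\,d\mu=\frac{\tilde P(x_*)}{P(x_*)}\int P^2\,\xi_{a_0\gamma_k}\,d\mu .$$

Both polynomials have degree $k+1$ and positive leading coefficients. The roots of $P$ are positive, because they lie in the convex hull of the support of $x$. The roots of $\tilde P$ are $0$ and $-1/(a_0\gamma_r)$ for $r<k$, and these exceed $x_*$ because $\gamma_r>\gamma_k$. So the ratio is positive. Continuity in $a_0$ makes the bound uniform. ∎

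**Lemma C.2.** *On the event in Assumption 4.2, $\|\bar m(\theta)\|\ge c\|\theta-\theta_0\|$ for all $\theta\in\Theta$.*

*Proof.* *Step 1: reduction.* The level-0 block $\bar m_0(\beta,\lambda)$ is an integral against the measure $\Pi$ that puts mass $1/M$ on $(a_0,\dots,a_3,D_b)$ for each pattern of level 0. Such measures lie in a weakly compact class. It consists of the measures on a fixed compact set that satisfy (C.2), have mass in $[c,1]$, and have $\int DD^\top d\Pi\succeq cI$.

Both $\bar m_0$ and its derivative are jointly continuous in $(\beta,\lambda,\Pi)$, and $\bar m_0(\beta_0,\lambda_0)=0$. Suppose that $\|\bar m_0\|/\|(\beta-\beta_0,\lambda-\lambda_0)\|$ is not bounded below on the class. Taking limits gives a $\Pi$ for which one of the following holds:

1. $\bar m_0$ has a zero other than $(\beta_0,\lambda_0)$;
2. its derivative at $(\beta_0,\lambda_0)$ annihilates some $(\dot\beta,\dot\lambda)\ne0$.

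We exclude both.

*Step 2: the parameter $\beta$.* The component of $\bar m_0$ that is not multiplied by $D$ equals $\int\bigotimes_l\psi(z_l)\,\Xi(z)\,\mu^{\otimes4}(dz)$, where

$$\Xi(z)=\int\Big[e^{-\beta(z_1+z_3)}-e^{-D^\top\lambda-\beta(z_0+z_2)}\Big]\prod_{l=0}^3\xi_{a_l}(z_l)\;d\tilde\Pi,\qquad d\tilde\Pi=\frac{d\Pi}{\prod_l\int\xi_{a_l}d\mu}.$$

The coordinates of $\psi$ span a dense subspace of the mean-zero functions in $L^2(\mu)$. If the component vanishes, then centering $\Xi$ in all four variables gives zero on the support of $\mu^{\otimes4}$. The centered function is real analytic, so it is zero on $\mathbb R^4$. It differs from $\Xi$ by terms that each omit a variable. Hence $\partial_0\partial_1\partial_2\partial_3\Xi\equiv0$. In case 2, the same argument applies to the directional derivative of $\Xi$.

Evaluate the mixed derivative at $z=(2t,t,2t,t)$. Using $(e^{-\beta z}\xi_a)'=-e^{-\beta z}(\beta\xi_a-\xi_a')$, we obtain

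$$e^{(4\beta+2\beta_0)t}\,\partial_0\partial_1\partial_2\partial_3\Xi=e^{2(\beta-\beta_0)t}U_1(t)-U_2(t), \tag{C.4}$$

where

$$U_1(t)=\int\prod_{l=0,2}\big[e^{2\beta_0t}\xi_{a_l}'(2t)\big]\prod_{l=1,3}(\beta\xi_{a_l}-\xi_{a_l}')(t)\,d\tilde\Pi,$$

$$U_2(t)=\int e^{-D^\top\lambda}\prod_{l=0,2}(\beta\xi_{a_l}-\xi_{a_l}')(2t)\prod_{l=1,3}\big[e^{\beta_0t}\xi_{a_l}'(t)\big]\,d\tilde\Pi .$$

As $z\to\infty$, we have $\xi_a(z)\to1$ and $e^{\beta_0z}\xi_a'(z)\to\beta_0a$, uniformly in $a$. So $U_1$ and $U_2$ have finite positive limits as $t\to\infty$, and their derivatives in $(\beta,\lambda)$ stay bounded.

In case 1, (C.4) vanishes for all $t$, which forces $\beta=\beta_0$. In case 2, both the mixed derivative and its directional derivative vanish at the truth. Differentiating (C.4) gives $2\dot\beta\,t\,U_1(t)+O(1)=0$, which forces $\dot\beta=0$.

*Step 3: the parameter $\lambda$.* By Lemma C.1(a), at $\beta=\beta_0$ one component of $\bar m_0$ is

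$$\int D\big[1-e^{-D^\top(\lambda-\lambda_0)}\big]\,\varpi(a)\,d\Pi$$

for a weight $\varpi\ge c$. Since $u(1-e^{-u})>0$ for $u\ne0$, its inner product with $\lambda-\lambda_0$ is positive unless $\lambda=\lambda_0$. Its derivative at $\lambda_0$ is the positive definite matrix $\int DD^\top\varpi\,d\Pi$. Both cases are excluded, so

$$\|\bar m_0\|\ge c\,\|(\beta-\beta_0,\lambda-\lambda_0)\| .$$

*Step 4: the externalities.* The level-$k$ block $\bar m_k$ depends only on $(\beta,\lambda,\alpha_1,\dots,\alpha_k)$, and it is uniformly Lipschitz. Lemma C.1(b) and Assumption 4.2 give

$$c\,|\alpha_k-\alpha_{0,k}|\le|\bar m_k(\theta)|+C\Big(|\beta-\beta_0|+\|\lambda-\lambda_0\|+\sum_{1\le r<k}|\alpha_r-\alpha_{0,r}|\Big).$$

Induction on $k$ completes the proof. ∎

**Proof of Theorem 4.1.** Part (i) is contained in Lemma C.1.

(ii) Condition on $(T,G)$ and work on the event in Assumption 4.2. The patterns are now fixed, and the $m_p$ are independent. They and their first two derivatives are uniformly bounded on $\Theta$. Chebyshev's inequality gives $\|\hat m(\theta_0)\|=O_P(M^{-1/2})$. Chebyshev's inequality on a finite net gives $\sup_\theta\|\partial\hat m-\partial\bar m\|=o_P(1)$. By Lemma C.2 and the convexity of $\Theta$,

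$$(c-o_P(1))\,\|\hat\theta_n-\theta_0\|\le\|\hat m(\hat\theta_n)-\hat m(\theta_0)\|\le2\|\hat m(\theta_0)\| .$$

This proves the rate.

Let $J=\partial\bar m(\theta_0)$. Lemma C.2 gives $\|Jt\|\ge c\|t\|$ for all $t$, and we have $\hat J=J+o_P(1)$. The first-order condition $\hat J^*\hat m(\hat\theta_n)=0$ holds w.p.a.1 and yields

$$\sqrt M(\hat\theta_n-\theta_0)=-(J^*J)^{-1}\frac1{\sqrt M}\sum_pJ^*m_p(\theta_0)+o_P(1).$$

Let $\Omega$ be the conditional variance of $M^{-1/2}\sum_pJ^*m_p(\theta_0)$. We show that it is bounded below. Hold the types and fixed effects constant, and let the densities (C.1) vary with $\theta$ near $\theta_0$. By Lemma C.1, $m_p(\theta)$ has mean zero under the densities at $\theta$.

Differentiating this identity gives $J=-M^{-1}\sum_p\bar{\mathbb E}[m_p(\theta_0)\varsigma_p^\top]$, where $\varsigma_p$ is the score of the pattern's shifters. The scores are uniformly bounded, since the densities (C.1) are smooth in $\theta$ and bounded away from zero. For a unit vector $t$, the Cauchy–Schwarz inequality gives

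$$c\le\|Jt\|^2=-\frac1M\sum_p\bar{\mathbb E}\big[\langle Jt,m_p(\theta_0)\rangle\,\varsigma_p^\top t\big]\le C\,(t^\top\Omega t)^{1/2}.$$

Thus $\Sigma=(J^*J)^{-1}\Omega(J^*J)^{-1}$ has eigenvalues bounded away from zero and infinity. The summands are bounded, centered and conditionally independent. By the Berry–Esseen theorem, each standardized linear combination has a conditional CDF within $CM^{-1/2}$ of the standard normal CDF. Taking expectations and using the Cramér–Wold device gives

$$\sqrt M\,\Sigma^{-1/2}(\hat\theta_n-\theta_0)\overset d\to N(0,I).$$

Finally, $\hat\Sigma_n-\Sigma\overset p\to0$, by Chebyshev's inequality and the consistency of $\hat\theta_n$ and $\hat J$.

(iii) The centering vector of $\psi$ is estimated in $\ell^2$ with error $O_P(N^{-1/2})$. The coefficients of $P_{k+1}$ are smooth functions of $\int e^{-r\beta z}\mu(dz)$ for $r\le2k+1$. The Gram matrices involved are uniformly nonsingular, because $\mu$ has infinite support and $\beta$ is bounded away from zero.

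By the Dvoretzky–Kiefer–Wolfowitz inequality, these integrals and their derivatives in $\beta$ are estimated uniformly at rate $N^{-1/2}$. So every $m_p$ and its derivative change by $O_P(N^{-1/2})$, uniformly in $p$ and $\theta$. Since $M\le N$, the proof of the rate is unaffected. If $M/N\overset p\to0$, the change is also negligible in the expansion. ∎

**Proof of Proposition 4.2.** Take a candidate of level $k$ with head $e$. Consider the event that $T_e=k$ and that every other link in its set has type 0 or $K+1$, according as the configuration forms it or not. This event has probability at least $c$.

On this event, stability makes $G$ agree with the configuration off the head. Since $S_e$ does not depend on $g_e$, we have $S_e(G)=k$, and stability gives $G_e=1$. So the candidate is a pattern whose head has type $k$.

Each such event is independent of all but at most $L^2$ of the others. By Chebyshev's inequality, w.p.a.1 at least $cN$ of them occur at each level. For the same reason, the sum of $D_{b_0}D_{b_0}^\top$ over those that occur at level 0 has smallest eigenvalue at least $cN$. Since $M\le N$, the claims follow. ∎
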